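# A Borel–Weil theorem for all irreducible admissible representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G_0$ be a reductive group of Harish-Chandra class and $K_0$ a maximal compact subgroup with complexification $K$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition. A Harish-Chandra module $V$ has maximal and minimal globalizations [S, KS]
$$V_{\max}=\operatorname{Hom}_{(\mathfrak g,K)}(V^\vee,C^\infty(G_0)),\qquad V_{\min}=\big((V^\vee)_{\max}\big)'.$$
The Borel–Weil problem is to realize them as the cohomology of an equivariant holomorphic bundle on a complex manifold.

### Known results

Bundles on open orbits in flag manifolds give the discrete series (Schmid) and cohomologically induced representations [W, Br]. Sheaves on arbitrary orbits give standard modules [HT1, SW]. All irreducible representations are reached in [HT1, KS], but using complexes of sheaves rather than bundles.

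The strongest result I know for line bundles on open sets is due to Araujo and Bratten [AB, Theorem 5.1]. Let $X$ be the flag manifold of $\mathfrak g$, and $\mathcal O_\lambda$ an equivariant line bundle with regular antidominant parameter. For a $G_0$-orbit $S\subset X$, let

- $U$ be the smallest invariant open set containing $S$;
- $Q$ be the Matsuki dual $K$-orbit, and $q=\operatorname{codim}Q$;
- $J_{\min}$ be the unique irreducible submodule of $H^q_c(S,\mathcal O_\lambda)$.

Their theorem says: *if $\overline Q$ is smooth, then $H^q_c(U,\mathcal O_\lambda)=J_{\min}$ and the other groups $H^p_c(U,\mathcal O_\lambda)$ vanish.*

In their words, this realizes "many, but not all" irreducible representations. It needs both an integral infinitesimal character and a smooth orbit closure.

### New results

Theorem A removes both restrictions by enlarging the ambient variety. For linear $G_0$, let $G$ be its complex algebraic hull (§2). Cohomology of open sets is analytic, and isomorphisms with $V_{\max}$ or $V_{\min}$ are topological and $G_0$-equivariant.

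**Theorem A.**

**(a)** *Let $G_0$ be linear and $V\ne0$ any Harish-Chandra module. There exist a smooth quasi-projective $G$-variety, an equivariant algebraic line bundle $L$ on it, and a connected $G_0$-invariant open subset $M$, such that*
$$H^1(M,L)\cong V_{\max},\qquad H^p(M,L)=0\quad(p\neq1).$$
*There is also such a pair $(M',L')$ with $H^p_c(M',L')\cong V_{\min}$ for $p=\dim M'-1$ and zero otherwise. The actions on $M$ and $M'$ can be chosen proper.*

**(b)** *Let $G_0$ be linear. There exist a finite-dimensional $G$-module $\mathbf E$, an integer $l$, and a single connected invariant open set $D\subset\mathbb P(\mathbf E)\times\mathbb P^l$ with the following property. For every Harish-Chandra module $V$ there is an equivariant algebraic vector bundle $\mathcal V$ on $\mathbb P(\mathbf E)\times\mathbb P^l$ such that*
$$H^l_c(D,\mathcal V)\cong V_{\min},\qquad H^p_c(D,\mathcal V)=0\quad(p\ne l).$$

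**(c)** *Let $G_0$ be any group of Harish-Chandra class and $V$ irreducible. There is an equivariant holomorphic line bundle $L$ on a complex manifold $M$ with proper $G_0$-action such that*
$$H^0(M,L)=0,\qquad H^1(M,L)\cong V_{\max},$$
*and $H^{p+1}(M,L)\cong\operatorname{Ext}^p_{(\mathfrak g,K)}(V^\vee,C^\infty(G_0))$ for all $p$.*

The construction starts from $V$, so it is a realization theorem and not a new classification.

Theorem B replaces the smoothness hypothesis of [AB] by necessary and sufficient conditions on $X$ itself. Normalize the intersection complex of $\overline Q$ to be $\mathbb C$ in degree $0$ on $Q$. For $x\in\overline Q$, let $h^i(x)$ be the dimension of its $i$-th stalk cohomology, and put
$$\tilde h^i(x)=h^i(x)-\delta_{i0},\qquad k(x)=\dim Q-\dim Kx .$$
Always $\tilde h^i(x)\geq0$, with equality for $i\ge k(x)$. The variety $\overline Q$ is *rationally smooth* exactly when all $\tilde h^i(x)$ vanish. These numbers are computable from Kazhdan–Lusztig–Vogan polynomials.

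**Theorem B.** *Let $G_0$ be of Harish-Chandra class and $\lambda$ regular antidominant.*

**(a)** *$H^q_c(U,\mathcal O_\lambda)$ is irreducible if and only if $\tilde h^{k(x)-1}(x)=0$ for all $x\in\overline Q\setminus Q$.*

**(b)** *The full conclusion of [AB, Theorem 5.1] holds if and only if $\overline Q$ is rationally smooth. Otherwise there is no invariant open $U'\subset X$ for which $H^*_c(U',\mathcal O_\lambda)$ is $J_{\min}$, concentrated in one degree.*

### Method and credits

We first resolve $V_{\max}$ by first-order operators on a Stein tube around $G_0/K_0$. The use of Zerner's theorem there follows an idea of Krötz and Schlichtkrull [KrS].

The main step (§3) turns these operators into $\mathcal O$-linear maps of coherent sheaves without changing their sections. It combines a truncation of Grothendieck's linearization [G] with families of projective spaces with positive normal bundle, as in twistor theory. A blow-up brings the cohomological degree down to one.

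The passage from complexes to bundles is an equivariant form of a theorem of Eisenbud and Schreyer [ES]. Theorem B refines the localization argument of [AB].

## 2. A finite complex on a Stein tube

We use the following standard structure theory. There is a homomorphism $G_0\to GL(\nu,\mathbb R)$ with finite abelian kernel $\Gamma$, sending $K_0$ to orthogonal matrices and $\mathfrak p_0$ to symmetric matrices. Its image is open in the real points of its Zariski closure $G$, a complex reductive group. If $G_0$ is linear, we take $\Gamma=1$.

Put
$$K'=K/\Gamma\subset G,\qquad Y=G/K',\qquad \Sigma=G_0/K_0,\qquad n=\dim\mathfrak p .$$
Then $Y$ is a smooth connected affine variety of dimension $n$, and $\Sigma\subset Y$ is maximally totally real. The trace form gives a norm on $\mathfrak p_0$ and a Casimir element $\Omega$. Let $\mathfrak p_\epsilon$ be the open $\epsilon$-ball in $\mathfrak p_0$.

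**Lemma 1** (compare [AG]). *For small $\epsilon$, the map $[g,\xi]\mapsto ge^{i\xi}K'$ is a diffeomorphism of $G_0\times_{K_0}\mathfrak p_\epsilon$ onto a Stein open set $\Xi\subset Y$.*

*Proof.* The point $ge^{i\xi}K'$ determines the matrix $T=ge^{2i\xi}g^t$, and $T\overline T^{-1}=ge^{4i\xi}g^{-1}$. On a closed tube of radius less than $\pi/4$, the principal logarithm recovers $\eta=g\xi g^{-1}$ continuously from $T$, and then $gg^t=e^{-2i\eta}T$. So the map is injective and proper on that tube. It is a local diffeomorphism along $\Sigma$, hence by homogeneity on a small tube.

Put $\rho[g,\xi]=|\xi|$. The function $\rho^2$ vanishes on the totally real $\Sigma$ and has positive definite transverse Hessian. It is therefore strictly plurisubharmonic on a small tube. A smaller tube is then locally pseudoconvex in the Stein manifold $Y$, hence Stein. ∎

The manifold $\widetilde\Xi=(G_0\times\mathfrak p_\epsilon\times K)/K_0$ covers the preimage of $\Xi$ in $G$ through $(g,\xi,k)\mapsto ge^{i\xi}k$. It is thus an equivariant holomorphic principal $K$-bundle over $\Xi$. A finite-dimensional $K$-module $E$ gives a *homogeneous bundle* $\mathcal E=\widetilde\Xi\times_KE$.

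By right differentiation, $\Omega$ acts on sections of $\mathcal E$. Its principal symbol is scalar. It is the invariant holomorphic quadratic form $\sigma$ given by the trace form, and is positive definite on $T^*\Sigma$.

**Lemma 2.** *For small $\epsilon$, the operator $\Omega-a$ is bijective on $C^\infty(\Sigma,\mathcal E)/H^0(\Xi,\mathcal E)$ for every $E$ and every $a\in\mathbb C$.*

*Proof.* We may assume $n>0$. An elliptic operator with analytic coefficients on a connected noncompact manifold is surjective on smooth sections [M]. This gives surjectivity.

For injectivity we use Zerner's theorem ([H, Theorem 9.4.7]; for systems, [KSa, Theorem 11.3.3]). It says the following. Let $u$ be holomorphic on the side $\{\psi<\psi(z)\}$ of a real hypersurface, and suppose $(\Omega-a)u$ extends across $z$. If $\sigma(\partial\psi(z))\neq0$, then $u$ extends across $z$.

*Choice of $\epsilon$.* Let $\tau:\Xi\to\Sigma$ be the projection. Consider $\psi=\rho+\phi\circ\tau$, where $\phi$ is a smooth real function with $|d\phi|\le\frac12$. At $[1,t\xi]$ with $|\xi|=1$, the number $\sigma(\partial\psi)$ is a continuous function of $t$, $\xi$ and the value $\eta$ of $d\phi$ at the base point. It extends continuously to $t=0$ with value $\frac14\sigma(\eta-i\xi)$, whose real part is $\frac14(|\eta|^2-1)<0$. By compactness and invariance, we can fix $\epsilon$ so that $\sigma(\partial\psi)\ne0$ on $\Xi\setminus\Sigma$ for all such $\phi$.

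*Extension.* Let $u$ be smooth on $\Sigma$, with $(\Omega-a)u$ extending holomorphically to $\Xi$. Then $u$ is real analytic.

Call an open neighbourhood of $\Sigma$ *starlike* if it meets every fibre of $\tau$ in a set star-shaped about $0$. Two starlike sets have connected intersection. So there is a largest starlike set $\Xi_u\subset\Xi$ to which $u$ extends holomorphically.

Suppose $z_0\in\Xi\setminus\Xi_u$, and take
$$\phi=\tfrac12\Big(\sqrt{1+\operatorname{dist}(\cdot,\tau z_0)^2}-1\Big).$$
The set $\{\psi\le\psi(z_0)\}$ is compact, because $\psi(z_0)=\rho(z_0)<\epsilon$. Hence $\psi$ attains its minimum on $\Xi\setminus\Xi_u$ at some $z_1\notin\Sigma$.

By Zerner's theorem, $u$ extends from $\{\psi<\psi(z_1)\}$ to a box
$$O=\{\theta\in\Theta,\ |\rho-\rho(z_1)|<\delta\}$$
around $z_1$. Here $\Theta$ is a connected open subset of the unit sphere bundle. Shrink $\Theta$ so that $\psi<\psi(z_1)$ whenever $\theta\in\Theta$ and $\rho\le\rho(z_1)-\delta/2$. Then $\Xi_u\cup O$ is starlike and $\Xi_u\cap O$ is connected. The two extensions glue, contradicting maximality. Hence $\Xi_u=\Xi$. ∎

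**Proposition 3.** *For every Harish-Chandra module $V$ there is a complex $\mathcal E^0\to\dots\to\mathcal E^n$ of homogeneous bundles on $\Xi$, with invariant differential operators of order at most one, such that*
$$H^p\big(H^0(\Xi,\mathcal E^\bullet)\big)\cong\operatorname{Ext}^p_{(\mathfrak g,K)}(V^\vee,C^\infty(G_0)).$$
*For $p=0$ this is a topological isomorphism with $V_{\max}$. If $\Gamma=1$, the complex is the restriction of a $G$-equivariant algebraic complex on $Y$.*

*Proof.* Put $W=V^\vee$. Choose a finite-dimensional $K$-stable generating subspace $W_0$, and let $W_i=U_i(\mathfrak g)W_0$. The standard resolution of $W$ is the union of the subcomplexes
$$R^{(r)}_j=U(\mathfrak g)\otimes_{U(\mathfrak k)}(\Lambda^j\mathfrak p\otimes W_{r-j}).$$
The quotient $R^{(r)}/R^{(r-1)}$ is induced from the degree $r$ part of the Koszul complex of the finitely generated $\operatorname{Sym}(\mathfrak p)$-module $\operatorname{gr}W$. That part is exact for large $r$. Hence $R=R^{(r)}$ is a projective resolution of $W$ for large $r$.

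Put $E^j=(\Lambda^j\mathfrak p\otimes W_{r-j})^*$. Taking $(\mathfrak g,K)$-maps from $R$ into $\mathcal O(\widetilde\Xi)$ and into $C^\infty(G_0)$ gives complexes
$$H^0(\Xi,\mathcal E^\bullet)\subset C^\infty(\Sigma,\mathcal E^\bullet).$$
Their differentials have order at most one, and are algebraic if $\Gamma=1$.

Choose a nonzero polynomial $b$ with $b(\Omega)W=0$. Then $b(\Omega)$ is null-homotopic on $R$, hence on the quotient of these two complexes. It is bijective on that quotient by Lemma 2, so the quotient is exact. In degree zero we obtain a continuous bijection of Fréchet spaces. ∎

For linear $G_0$ we have the Kashiwara–Schmid vanishing theorem ([KS, Theorem 6.13], [Ka]):
$$\operatorname{Ext}^p_{(\mathfrak g,K)}(W,C^\infty(G_0))=0\qquad(p>0).\tag{1}$$

Only the connected semisimple case needs to be quoted. Let $G_{ss}$ be the connected semisimple part and $A$ the split centre. Since $G_{ss}\times A$ is transitive on $\Sigma$, the standard complex for (1) is unchanged on restriction to this subgroup. The locally finite action of $\operatorname{Lie}A$ on $W$ integrates to $A$. The Poincaré lemma on $A$ then reduces the complex to that of $G_{ss}$, for which $W$ is still a Harish-Chandra module.

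I use (1) only for linear groups. Wherever it holds, Theorem A(c) also gives vanishing outside degree one.

## 3. Making differential operators $\mathcal O$-linear

A *good family* consists of a smooth connected quasi-projective $G$-variety $P$, a smooth closed $G$-subvariety $Z\subsetneq P$, and a projective $G$-map $\pi:Z\to Y$. The fibre $B$ over the base point must satisfy
$$H^*(B,\mathcal O_B)=\mathbb C,\qquad H^*(B,\operatorname{Sym}^rN^*_{B/P})=0\quad(1\le r\le n).\tag{2}$$

Put $Z_\Xi=\pi^{-1}(\Xi)$. A $G_0$-invariant open set $M_0\subset P$ is *adapted* if $M_0\cap Z=Z_\Xi$. For example, $(P\setminus Z)\cup Z_\Xi$ is adapted and connected.

To construct a good family, put $m=|\Gamma|$ and choose the following finite-dimensional data:

- a $K$-module $F$ on which $\Gamma$ acts by scalars, with $\dim F>mn$;
- a $G$-module $F_1$ containing $\operatorname{Sym}^mF$ as a $K'$-submodule;
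- a closed equivariant embedding $\iota$ of $Y$ in a $G$-module $F_2$.

If $\Gamma=1$, one can take $F=F_1=\mathbb C^{n+1}$ with trivial action.

Put $\mathbf E=F_1\oplus(F_2\otimes F_1)$. The Veronese and Segre maps give a locally closed embedding
$$Z=G\times_{K'}\mathbb P(F)\longrightarrow\mathbb P(\mathbf E),\qquad [g,[f]]\mapsto[\,gf^m:\iota(gK')\otimes gf^m\,].$$
Let $P=\mathbb P(\mathbf E)\setminus(\overline Z\setminus Z)$. Enlarging $F_2$, we may assume $\operatorname{codim}Z\ge2$.

**Lemma 4.** *This is a good family.*

*Proof.* On $B=\mathbb P(F)$, the two Euler sequences give
$$0\to N^*_{B/P}\to\mathbf E^*\otimes\mathcal O(-m)\to F^*\otimes\mathcal O(-1)\to0 .$$
So $(N^*_{B/P})^{\otimes r}$ has a finite right resolution by sums of $\mathcal O(-j)$ with $r\le j\le mr$. If $1\le r\le n$, then $1\le j\le\dim B$, and these line bundles have no cohomology. The symmetric power is a direct summand of the tensor power. ∎

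**Lemma 5.** *The blow-up $\beta:\widetilde P\to P$ along $Z$, with its exceptional divisor $\widetilde Z$, is again a good family.*

*Proof.* The new fibre $\widetilde B$ is a projective bundle over $B$. Pullback of differentials maps the first of the following sequences to the second:
$$0\to N^*_{Z/P}|_B\to N^*_{B/P}\to\mathfrak p^*\otimes\mathcal O_B\to0,$$
$$0\to\mathcal O_\beta(1)\to N^*_{\widetilde B/\widetilde P}\to\mathfrak p^*\otimes\mathcal O_{\widetilde B}\to0.$$
It is the tautological map on the left and the identity on the right.

These sequences filter the symmetric powers. Since $R\beta_*\mathcal O_\beta(i)=\operatorname{Sym}^iN^*_{Z/P}|_B$ for $i\ge0$, the map
$$\operatorname{Sym}^rN^*_{B/P}\to R\beta_*\operatorname{Sym}^rN^*_{\widetilde B/\widetilde P}$$
is an isomorphism on every graded piece. It is therefore an isomorphism for all $r\geq0$, and (2) is preserved. ∎

Now fix any good family and an adapted $M_0$, and let $c=\operatorname{codim}_PZ$. Embed $Z$ in $Y\times P$ as the graph of $\pi$, with ideal $I$. Let $Z_r$ be the subscheme defined by $I^{r+1}$, with projections
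$$\pi_r:Z_r\to Y,\qquad \mu_r:Z_r\to P.$$
The first is projective, the second is finite, and $\mu_r^{-1}(M_0)=\pi_r^{-1}(\Xi)$. Define coherent sheaves on $M_0$ by
$$\mathcal F^j=(\mu_{n-j})_*\,\pi_{n-j}^*\,\mathcal E^j\qquad(0\le j\le n).$$

The differential of $\mathcal E^\bullet$ acts on the pullbacks to $\Xi\times M_0$ by differentiation in the first variable. It is therefore $\mathcal O_{M_0}$-linear. Having order at most one, it maps $I^{r+1}\mathcal E^j$ into $I^r\mathcal E^{j+1}$.

Thus **$\mathcal F^\bullet$ is an equivariant complex with $\mathcal O_{M_0}$-linear differentials.** If $\Gamma=1$, the same formula defines a $G$-equivariant algebraic complex on all of $P$.

**Proposition 6.** *Each $\mathcal F^j$ has local projective dimension at most $c$, and $H^p(M_0,\mathcal F^j)=0$ for $p>0$. Pullback is an isomorphism of complexes of Fréchet representations*
$$H^0(\Xi,\mathcal E^\bullet)\xrightarrow{\ \sim\ }H^0(M_0,\mathcal F^\bullet).$$

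*Proof.* The powers of $I$ filter $\mathcal F^j$, and the quotients are vector bundles on the smooth submanifold $Z_\Xi$ of codimension $c$. This bounds the projective dimension.

Since $\pi$ is a submersion, the normal space of its graph at $z\in B$ is
$$(T_{\pi z}Y\oplus T_zP)/T_zZ\cong T_zP/T_zB.$$
Thus $I^r/I^{r+1}$ restricts to $\operatorname{Sym}^rN^*_{B/P}$ on $B$. By (2), homogeneity and base change, $R\pi_*\mathcal O_Z=\mathcal O_Y$ and $R\pi_*(I^r/I^{r+1})=0$ for $1\le r\le n$. Hence
$$\mathcal O_Y\xrightarrow{\ \sim\ }R(\pi_r)_*\mathcal O_{Z_r}\qquad(0\le r\le n).$$
This also holds analytically, by relative GAGA.

Finiteness of $\mu_r$ and the projection formula now give $H^p(M_0,\mathcal F^j)=H^p(\Xi,\mathcal E^j)$. This vanishes for $p>0$, because $\Xi$ is Stein. For $p=0$ the isomorphism is pullback of sections, which is continuous and commutes with the differentials. ∎

## 4. Proof of Theorem A for linear groups

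We compute cohomology and hypercohomology of coherent sheaves by Čech complexes of countable Stein covers. The isomorphisms below are induced by continuous maps of complexes of Fréchet spaces. By the open mapping theorem, such a map is a homeomorphism on cohomology whenever it is bijective there. For bundles, this topology agrees with the Dolbeault topology.

**Lemma 7** (compare [ES]). *Let $\mathcal P^\bullet$ be a complex of equivariant vector bundles on $M_0$ in degrees $[-c,n]$, and put $l=n+c$. There is an equivariant vector bundle $\mathcal V$ on $M_0\times\mathbb P^l$, with trivial action on $\mathbb P^l$, such that*
$$H^{p+c}(M_0\times\mathbb P^l,\mathcal V)\cong\mathbb H^p(M_0,\mathcal P^\bullet)\quad\text{for all }p.$$
*If $\mathcal P^\bullet$ is algebraic and $G$-equivariant on an ambient variety, so is $\mathcal V$.*

*Proof.* Reindex $\mathcal P^\bullet$ to lie in degrees $[0,l]$. Let $\mathcal K^\bullet$ be the exact Koszul complex on $\mathbb P^l$, with
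$$\mathcal K^{-i}=\Lambda^i\mathbb C^{l+1}\otimes\mathcal O(-i)\qquad(0\le i\le l+1).$$
The total complex $\mathcal T=\mathcal P\boxtimes\mathcal K$ is a bounded exact complex of vector bundles. Hence $\mathcal V=\ker(\mathcal T^0\to\mathcal T^1)$ is a vector bundle, with right resolution $\mathcal T^{\ge0}$.

This resolution contains the subcomplex $\mathcal P^\bullet\boxtimes\mathcal O$. The terms of the quotient are sums of $\mathcal P^j\boxtimes\mathcal O(-i)$ with $1\le i\le j\le l$. All their direct images on $M_0$ vanish, which proves the lemma. ∎

Now let $\Gamma=1$. On a smooth quasi-projective $G$-variety, every equivariant coherent sheaf is a quotient of an equivariant vector bundle. So there is an equivariant quasi-isomorphism $\mathcal P^\bullet\to\mathcal F^\bullet$, with each $\mathcal P^j$ locally free and zero for $j>n$.

By Proposition 6, $\mathcal F^\bullet$ has Tor-amplitude in $[-c,n]$; the bound holds on all of $P$ by the same filtration. The cokernel of $\mathcal P^{-c-1}\to\mathcal P^{-c}$ is therefore locally free. Truncating, we may assume that $\mathcal P^\bullet$ lies in degrees $[-c,n]$.

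Lemma 7 and Propositions 6 and 3 give
$$H^{p+c}(M_0\times\mathbb P^l,\mathcal V)\cong\operatorname{Ext}^p_{(\mathfrak g,K)}(V^\vee,C^\infty(G_0)).\tag{3}$$
By (1), this is $V_{\max}$ for $p=0$ and zero otherwise.

**Proof of (a).** Use the family of Lemma 5, so that $c=1$, and take $M_0$ connected. Let $M$ be the projective bundle of rank one quotients of $\mathcal V$ over $M_0\times\mathbb P^l$, and put $L=\mathcal O(1)$. The derived direct image of $L$ is $\mathcal V$, so (3) gives the first assertion.

All cohomology groups are Hausdorff, so $\bar\partial$ has closed range in every degree. Serre duality gives
$$H_c^{\dim M-p}(M,L^{-1}\otimes\omega_M)\cong H^p(M,L)'.$$
Applying this to the construction for $V^\vee$ gives $(M',L')$. Step 2 of §5, with $\Gamma=1$, shows that $M_0$ can be chosen with proper action. ∎

**Proof of (b).** Use the family of Lemma 4 and $M_0=(P\setminus Z)\cup Z_\Xi$. Neither depends on $V$.

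Let $i:P\to\mathbb P(\mathbf E)$ be the open inclusion. Each $i_*\mathcal F^j$ is the union of its equivariant coherent subsheaves. For $j=0,1,\dots,n$ in turn, choose one that restricts to $\mathcal F^j$ and contains the image of the previous one. This extends the complex to $\mathbb P(\mathbf E)$.

The extension has Tor-amplitude in $[-d,n]$, where $d=\dim\mathbb P(\mathbf E)$. The argument for (3) therefore applies with $d$ in place of $c$. It gives a bundle on all of $\mathbb P(\mathbf E)\times\mathbb P^l$, with $l=n+d$. Put $D=M_0\times\mathbb P^l$. Apply the construction to $V^\vee$ and take the Serre dual bundle. Since $\dim D-d=l$, this proves (b). ∎

## 5. Nonlinear groups: proof of Theorem A(c)

The complex $\mathcal F^\bullet$ need no longer be algebraic. We show that it becomes so after twisting by a line bundle.

**Step 1: reduction.** By Clifford theory, $V$ is induced from a $\Gamma$-isotypic component, a module for an open subgroup $G_1$ of finite index. A solution $(M_1,L_1)$ for that module gives the solution $G_0\times_{G_1}(M_1,L_1)$ for $V$.

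So we may assume that $\Gamma$ acts on every $E^j$ by one character $\chi$. In Lemma 4, take $F^*$ to be a sum of copies of $E^0$. Then $\Gamma$ acts on $\mathcal O_{\mathbb P(F)}(1)$ by $\chi$. The line bundle
$$\mathcal S_0=\widetilde\Xi\times_K\mathcal O_{\mathbb P(F)}(1)$$
on $Z_\Xi$ is an equivariant $m$-th root of $\mathcal A=\mathcal O_{\mathbb P(\mathbf E)}(1)$.

**Step 2: a neighbourhood with proper action.** Replace $F_1$ by the sum of $F_1$ and its Hermitian dual. This sum has a $G_0$-invariant Hermitian form $h$. The graph of a $K_0$-invariant inner product is a $K'$-stable positive definite subspace, and we embed $\operatorname{Sym}^mF$ in it. Also arrange that one component of $\iota$ is $gK'\mapsto gg^t$.

Where $h(e,e)>0$, the formula
$$\Big[e:\sum x_i\otimes e_i\Big]\longmapsto\sum\frac{h(e_i,e)}{h(e,e)}\,x_i\in F_2$$
defines a continuous $G_0$-map that agrees with $\iota\circ\pi$ on $Z$. Let $P^+\subset P$ be the open set where this map is defined and its matrix component has positive definite real part.

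The group $G_0$ acts properly on positive definite matrices, hence on $P^+$. Since $P^+$ contains the compact fibre $B$, it contains $Z_\Xi$ after we decrease $\epsilon$.

Remove $Z\setminus Z_\Xi$ from $P^+$. Then $Z_\Xi$ is a closed invariant submanifold of a proper $G_0$-manifold, so it has an invariant tubular neighbourhood $M_0$ [Kan]. This $M_0$ is connected and adapted.

**Step 3: extending the root.** The set $M_0$ deformation retracts equivariantly onto $Z_\Xi$. So $\mathcal S_0$ extends to an equivariant smooth $m$-th root $\mathcal S$ of $\mathcal A|_{M_0}$. Declare a nowhere vanishing local section of $\mathcal S$ holomorphic when its $m$-th power is.

Now pull $M_0$, $\mathcal A$ and $\mathcal S$ back to the blow-up of Lemma 5, keeping the same notation. Thus $c=1$.

**Step 4: $\mathcal F^\bullet\otimes\mathcal S^{-1}$ is algebraic.** Write $Z_r=G\times_{K'}B_r$, where $B_r$ is the fibre of $\pi_r$. A root of a line bundle extends uniquely over a nilpotent thickening, because units of the form $1+(\text{nilpotent})$ form a uniquely divisible group. Hence $\mathcal S|_B$ extends to a $K$-equivariant algebraic root $\mathcal S_r$ of $\mathcal A|_{B_r}$, and $\mu_r^*\mathcal S\cong\widetilde\Xi\times_K\mathcal S_r$.

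For $r=n-j$, the group $\Gamma$ acts trivially on $E^j\otimes\mathcal S_r^{-1}$. Thus $\pi_r^*\mathcal E^j\otimes\mu_r^*\mathcal S^{-1}$ is the restriction of the algebraic $G$-bundle
$$\mathcal G^j=G\times_{K'}(E^j\otimes\mathcal S_r^{-1}).$$

Regard all $\mathcal G^j$ as coherent sheaves on $Z_n$. The differential has order at most one. By relative GAGA, it is therefore a $G_0$-invariant holomorphic section over $\Xi$ of
$$(\pi_n)_*\mathcal Hom(J^1\mathcal G^j,\mathcal G^{j+1}),$$
where $J^1$ denotes first-order principal parts. This sheaf is coherent and equivariant on $G/K'$, so it is an algebraic homogeneous vector bundle.

The value of our section at the base point is fixed by $K_0$, hence by $K'$. It extends to a $G$-invariant algebraic section. The two sections agree on $\Sigma$, hence on $\Xi$. The resulting algebraic operators are $\mathcal O_P$-linear and have square zero, since both properties hold over $\Xi$ and the translates of $\Xi$ cover $Y$.

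**Step 5: conclusion.** Resolve this algebraic complex by equivariant bundles in degrees $[-1,n]$, as in §4, and tensor with $\mathcal S$. Lemma 7 gives (3) with $c=1$. Passing to the projective bundle of $\mathcal V$ finishes the proof. ∎

## 6. Proof of Theorem B

Write $\mathcal L_U$ and $\mathcal L_S$ for the restrictions of $\mathcal O_\lambda$ to $U$ and $S$, extended by zero. Let $\Delta$ be derived analytic localization, and $\mathcal J$ the Beilinson–Bernstein localization of $J$. We use the following results of [HT1, HT2, AB], recalled or proved in [AB, §§3–5]. None assumes smoothness.

1. $\Delta$ and $R\Gamma$ are inverse equivalences of the Hecht–Taylor derived categories, compatibly with $G_0$.

2. On a $G_0$-orbit $S'$, each homology sheaf $L_p\Delta(J_{\min})$ is the sheaf of restricted holomorphic sections of a homogeneous bundle. Its rank is $\dim\operatorname{Tor}_p^{\mathcal O_X}(\mathbb C_x,\mathcal J)$, for $x$ in the dual $K$-orbit $Q'$.

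3. A nonzero sheaf of this type with parameter $\lambda$ has compactly supported cohomology only in degree $\operatorname{codim}Q'$. That group is the minimal globalization of a module whose localization has support $\overline{Q'}$. The long exact sequences for invariant open–closed decompositions are sequences of minimal globalizations.

4. $H^p_c(U,\mathcal O_\lambda)=0$ for $p<q$, and $J_{\min}\subset H^q_c(U,\mathcal O_\lambda)\subset H^q_c(S,\mathcal O_\lambda)$.

After untwisting by the line bundle, $\mathcal J$ corresponds under Riemann–Hilbert to the intersection complex of $\overline Q$. So the rank in fact 2 is $h^{p-q}(x)$ for $x\in\overline Q$, and zero otherwise.

**The comparison map.** Facts 1 and 4 give a morphism
$$\varphi:\mathcal B=\Delta(J_{\min})[-q]\longrightarrow\mathcal L_U,$$
where $\mathcal B$ has cohomology only in degrees $\le0$. We claim that $\mathcal H^0(\varphi)$ is surjective.

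The set where it is nonzero on stalks is open and invariant. It meets $S$, since otherwise the composite $\mathcal B\to\mathcal L_S$ would vanish, contrary to fact 4. By minimality of $U$, this set is all of $U$. Each stalk of $\mathcal O_\lambda$ is a simple module over the twisted differential operators, so the claim follows.

Let $\mathcal C$ be the cone of $\varphi$. It vanishes off $U$. On the orbit dual to $Kx\subset\overline Q$, the sheaf $\mathcal H^{-1-i}(\mathcal C)$ is homogeneous of rank $\tilde h^i(x)$, and there are no other cohomology sheaves. Moreover,
$$\mathbb H^q(X,\mathcal C)=H^q_c(U,\mathcal O_\lambda)/J_{\min},\qquad \mathbb H^p(X,\mathcal C)=H^p_c(U,\mathcal O_\lambda)\quad(p\ne q).\tag{4}$$

**Proof of (b).** If $\overline Q$ is rationally smooth, then $\mathcal C=0$, and (4) gives the conclusion.

Conversely, suppose some invariant open $U'$ has cohomology $J_{\min}$, concentrated in one degree. By fact 1, $\Delta(J_{\min})$ is a shift of $\mathcal L_{U'}$. Hence $\sum_ih^i(x)\le1$ for all $x\in\overline Q$. Since $h^0(x)\ge1$, the variety $\overline Q$ is rationally smooth. ∎

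**Proof of (a).** Let $U_k$ be the union of the orbits dual to $K$-orbits of codimension $k$ in $\overline Q$. Matsuki duality reverses closure relations. So $U_{\ge k}$ is open, and each orbit in $U_k$ is open and closed in $U_k$. By fact 3,
$$\mathbb H_c^{\,q+k-1-i}(U_k,\mathcal C)=H_c^{q+k}\big(U_k,\mathcal H^{-1-i}(\mathcal C)\big).$$
This group is nonzero exactly when $\tilde h^i(x)\neq0$ for some $x$ with $k(x)=k$. That forces $i\le k-1$. Thus no $U_k$ contributes below degree $q$, and contributions in degree $q$ come exactly from $i=k-1$.

If there are no such contributions, then $\mathbb H^q(X,\mathcal C)=0$.

Otherwise choose $k$ with $\mathbb H^q_c(U_k,\mathcal C)\ne0$, and consider
$$\mathbb H^q_c(U_{\ge k},\mathcal C)\to\mathbb H^q_c(U_k,\mathcal C)\to\mathbb H^{q+1}_c(U_{>k},\mathcal C).$$
The localization of the middle term has support of dimension $\dim Q-k$. Every composition factor of the last term has support of smaller dimension. So the second map is not injective, and the first term is nonzero. It injects into $\mathbb H^q(X,\mathcal C)$, because $\mathbb H_c^{q-1}(U_{<k},\mathcal C)=0$.

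In both cases (4) gives the assertion. ∎

**Examples.** For a complex group, the varieties $\overline Q$ are bundles of Schubert varieties over a flag manifold.

For $Sp(4,\mathbb C)$, all eight are rationally smooth and one is singular. Theorem B(b) realizes all eight irreducible representations with trivial infinitesimal character. In particular, smoothness is not necessary, contrary to a parenthetical remark in the introduction of [AB].

For $GL(5,\mathbb C)$, take the pairs of flags whose $2$-planes meet nontrivially. The singular locus has codimension $4$, and its transverse slice is the variety of $2\times3$ matrices of rank at most one. This slice has a small resolution with fibre $\mathbb P^1$, so only $\tilde h^2$ is nonzero, and only where $k(x)\ge4$. Hence $H^q_c(U,\mathcal O_\lambda)$ is irreducible although some higher group is nonzero. The two criteria of Theorem B are therefore different.

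## References

- [AB] J. Araujo, T. Bratten, *The Borel–Weil theorem for reductive Lie groups*, Pacific J. Math. 277 (2015). Citations refer to arXiv:1312.4978.
- [AG] D. Akhiezer, S. Gindikin, *On Stein extensions of real symmetric spaces*, Math. Ann. 286 (1990).
- [Br] T. Bratten, *Realizing representations on generalized flag manifolds*, Compositio Math. 106 (1997).
- [ES] D. Eisenbud, F.-O. Schreyer, *Relative Beilinson monad and direct image for families of coherent sheaves*, Trans. Amer. Math. Soc. 360 (2008).
- [G] A. Grothendieck, *Crystals and the de Rham cohomology of schemes*, in Dix exposés sur la cohomologie des schémas (1968).
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
- [HT1] H. Hecht, J. Taylor, *Analytic localization of group representations*, Adv. Math. 79 (1990).
- [HT2] H. Hecht, J. Taylor, *A comparison theorem for $\mathfrak n$-homology*, Compositio Math. 86 (1993).
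- [Ka] M. Kashiwara, *Equivariant derived category and representation of real semisimple Lie groups*, in Lecture Notes in Math. 1931 (2008).
- [Kan] M. Kankaanrinta, *Equivariant collaring, tubular neighbourhood and gluing theorems for proper Lie group actions*, Algebr. Geom. Topol. 7 (2007).
- [KrS] B. Krötz, H. Schlichtkrull, *Holomorphic extension of eigenfunctions*, Math. Ann. 345 (2009).
- [KS] M. Kashiwara, W. Schmid, *Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups*, in Progr. Math. 123 (1994).
- [KSa] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer (1990).
- [M] B. Malgrange, *Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution*, Ann. Inst. Fourier 6 (1956).
- [S] W. Schmid, *Boundary value problems for group invariant differential equations*, Astérisque, hors série (1985), 311–321.
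- [SW] W. Schmid, J. Wolf, *Geometric quantization and derived functor modules for semisimple Lie groups*, J. Funct. Anal. 90 (1990).
- [W] H.-W. Wong, *Dolbeault cohomological realization of Zuckerman modules associated with finite rank representations*, J. Funct. Anal. 129 (1995).
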